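\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\proof}{\par\noindent{\bf Proof:}\quad}
\newcommand{\qed}{\kern 5pt\vrule height8pt width6.5pt depth2pt\medskip}
\newcommand{\ot}{\otimes}
\newcommand{\U}{{\cal U}}
\newcommand{\W}{{\cal W}}
\newcommand{\HH}{{\cal H}}
\newcommand{\B}{{\cal B}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\id}{{\rm id}}

\title{On Prime Hopf Algebras of GK-Dimension One\\ and Liu's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The affine prime Hopf algebras of Gelfand--Kirillov dimension one and finite
global dimension were classified, in characteristic zero, by Wu, Liu and Ding
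[WLD], who completed work of Lu, Wu and Zhang [LWZ] and of Brown and Zhang
[BZ1]. Liu then constructed many examples of infinite global dimension, and
extended the classification under two further hypotheses [L]; see [BZ2] for a
survey. Each Hopf algebra on these lists is a finite module over a normal Hopf
subalgebra $k[z]$ or $k[t^{\pm1}]$, just as a group of linear growth has a normal
cyclic subgroup of finite index. Liu conjectured that this is true of every
affine prime Hopf algebra of GK-dimension one [L, Section 7]. In particular, all
such Hopf algebras would be commutative-by-finite in the sense of Brown and Couto
[BC]. In GK-dimension two, a prime affine PI Hopf algebra which is not
commutative-by-finite was found by Gelaki and Letzter [GL], in answer to a
question of Brown [B]. As far as we know, dimension one has remained open.

Our tool comes from Gelaki's refutation of Kaplansky's 10th conjecture [G]. He
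replaced the relation $x^n=0$ on a skew primitive element by
$x^n=\alpha(a^{\nu n}-1)$, with $a$ grouplike; related constructions appear in
[AS] and [BDG]. The new relation produces irreducible modules of dimension $n$.
With two skew primitive elements and three parameters it also produces an
invariant $\alpha\beta/\gamma^n$ which cannot be scaled away. If the grouplike
element has infinite order, the large irreducible modules become the generic
ones, and the Hopf algebra can be prime even though its group algebra is not.
This leaves room for a Klein four-group, and hence for a Drinfeld twist. That
twisting can destroy normal Hopf subalgebras is known in finite dimension from
the work of Nikshych [N] and of Galindo and Natale [GN].

We have three aims. The first is to study the prime Hopf algebras of
GK-dimension one given by Gelaki's relations. The second is {\bf to disprove
Liu's conjecture}, together with its commutative-by-finite form. We give
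infinitely many counterexamples of one PI degree, and also pointed
counterexamples. The third is to prove the conjecture for Hopf algebras which are
generated by grouplike and skew primitive elements and have infinitely many
grouplike elements.

Section 1 states the conjecture and collects the known results that we use.

Section 2 is devoted to a family $\U_{m,\lambda}$ of Hopf structures on Clifford
algebras. In {\bf Proposition \ref{generalu}} we determine their generic fibres.
In {\bf Theorem \ref{genus}} we deduce that the center of a prime Hopf algebra of
GK-dimension one can have arbitrarily large genus. In {\bf Proposition
\ref{generalw}} we glue two copies of $\U_{m,\lambda}$ to get a prime Hopf
algebra containing a dihedral group of order $8$.

In Section 3 we twist the latter and obtain the family $\HH_{m,\lambda}$, which
is described in {\bf Proposition \ref{generalh}}. We show in {\bf Lemma
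\ref{key}} that one grouplike element of order $2$ lies in all of its infinite
dimensional Hopf subalgebras. This leads to {\bf Theorem \ref{main}}, our main
result, and to the failure of the conjecture in {\bf Corollary \ref{liu}}. The
positive result is {\bf Theorem \ref{positive}}.

\section{Preliminaries}
The field $k$ is algebraically closed of characteristic zero, and affine means
finitely generated as an algebra. For a Hopf algebra $H$ we write $S$ for the
antipode, $H^+$ for the kernel of the counit, $G(H)$ for the group of grouplike
elements, and
$$P_{g,h}(H)=\{x\in H\mid \Delta(x)=x\ot g+h\ot x\},\qquad g,h\in G(H).$$
A Hopf subalgebra $A$ is {\em normal} if $\sum h_{(1)}AS(h_{(2)})$ and
$\sum S(h_{(1)})Ah_{(2)}$ lie in $A$ for all $h\in H$. It is enough to check this
for $h$ in a set of algebra generators. We call $A$ {\em subnormal} if it is
joined to $H$ by a finite chain of Hopf subalgebras, each normal in the next. We
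call $H$ {\em commutative-by-finite} if it is a finite module over a commutative
normal Hopf subalgebra.

Throughout, $t$ is grouplike and $z$ is primitive in the Hopf algebras
$k[t^{\pm1}]$ and $k[z]$. These are the coordinate rings of the two connected
affine algebraic groups of dimension one.

\begin{Conjecture}[Liu]\label{conj}
Every affine prime Hopf algebra $H$ of GK-dimension one fits into an exact
sequence of Hopf algebras $k\to C\to H\to\overline H\to k$, where $C$ is
$k[t^{\pm1}]$ or $k[z]$, and $\overline H$ is finite dimensional.
\end{Conjecture}

The next two facts can be found in [M, Chapter 5].

\begin{Lemma}\label{point}
\begin{enumerate}
\item A bialgebra generated by a group $G$ of grouplike elements and by elements
of the spaces $P_{g,h}$, $g,h\in G$, is a pointed Hopf algebra with coradical
$kG$.
\item A Hopf algebra map defined on a pointed Hopf algebra $A$ is injective if it
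is injective on every $P_{g,1}(A)$.
\end{enumerate}
\end{Lemma}

Let $F_0\subseteq F_1\subseteq\cdots$ be an exhaustive Hopf algebra filtration of
$H$. Its {\em diagram} $R$ is the algebra of right coinvariants of the projection
$\gr H\to F_0$. Multiplication $R\ot F_0\to\gr H$ is bijective [R]. The diagram
of a Hopf subalgebra $A$, with the induced filtration, is contained in $R$. Hence
\begin{equation}\label{diagram}
\dim A\le\dim R\cdot\dim(A\cap F_0).
\end{equation}

\begin{Lemma}\label{finite}
If $H$ is prime, then $k$ is its only finite dimensional normal Hopf subalgebra.
\end{Lemma}
\proof
Let $A$ be such a subalgebra. Then $A^+H=HA^+$ is a two-sided ideal, and a
non-zero right integral of $A$ annihilates it on the left. So $A^+=0$.\qed

A {\em twist} for $H$ is an invertible element $J=\sum J^{(1)}\ot J^{(2)}$ of
$H\ot H$ such that
$$(\Delta\ot\id)(J)(J\ot1)=(\id\ot\Delta)(J)(1\ot J),\qquad
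(\varepsilon\ot\id)(J)=(\id\ot\varepsilon)(J)=1.$$
It gives the algebra $H$ a second Hopf structure, denoted by $H^J$, with
\begin{equation}\label{twist}
\Delta_J(h)=J^{-1}\Delta(h)J,\qquad S_J(h)=Q^{-1}S(h)Q,\qquad
Q=\sum S(J^{(1)})J^{(2)}.
\end{equation}
If $E\subseteq G(H)$ is a finite abelian group, then every bicharacter of the
dual group of $E$, viewed as an element of $kE\ot kE$, is a twist.

We need the structure of Clifford algebras [La, Chapter V].

\begin{Lemma}\label{cliff}
Let $K$ be a field containing $k$, and let $Cl$ be the Clifford algebra of a
quadratic form over $K$ in $r$ variables with determinant $\delta$.
\begin{enumerate}
\item If $\delta=0$, then $Cl$ has a non-zero nilpotent ideal.
\item If $\delta\ne0$ and $r$ is even, then $Cl$ is central simple over $K$.
\item If $\delta\ne0$ and $r$ is odd, then $Cl$ is the tensor product of
$K[w]/(w^2-\delta)$ and a central simple $K$-algebra.
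\end{enumerate}
\end{Lemma}

An algebra which is free of finite rank over a central domain is prime exactly
when it becomes simple over the field of fractions of that domain. This is how we
shall check primeness.

The last lemma of this section is used only in Theorem \ref{positive}.

\begin{Lemma}\label{nichols}
Let $W=\bigoplus_{h\in G}W_h$ be a Yetter--Drinfeld module over a group $G$ whose
Nichols algebra $\B(W)$ is finite dimensional.
\begin{enumerate}
\item Each $h\in G$ acts on $W_h$ with finite order and without the eigenvalue
$1$.
\item The top component of $\B(W)$ is spanned by one element $\Lamb$, whose
$G$-degree $\omega$ is central. Moreover $\Lamb\in x\B(W)$ for every non-zero
$x\in W$.
\item If $h$ has finite order, then $\omega$ acts on $W_h$ with finite order.
\end{enumerate}
\end{Lemma}
\proof
1. An eigenvector of $h$ in $W_h$ generates a polynomial ring in $\B(W)$, unless
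its eigenvalue is a root of unity other than $1$. A Jordan block of size $2$ has
an infinite dimensional Nichols algebra [AAH, \S1.2].\\
2. This holds because $\B(W)$ is a connected graded Frobenius algebra whose
components are Yetter--Drinfeld modules.\\
3. The coefficient of $\Lamb\#1$ is a non-zero right integral $\int$ on
$\B(W)\#kG$, and $(\id\ot\int)\Delta(\Lamb)=\omega$. So the distinguished
grouplike element is $\omega^{\pm1}$. By [BBT], $S^4$ is the composite of
conjugation by this element and the map
$f\mapsto\sum\phi^{-1}(f_{(1)})f_{(2)}\phi(f_{(3)})$, for some character $\phi$.
An element $x\in W_h$ lies in $P_{1,h}$ and is nilpotent, so $\phi(x)=0$ and
$S^2(x)=h^{-1}xh$. Thus $\omega^{\pm1}$ acts on $W_h$ as $\phi(h)h^{-2}$, which
has finite order.\qed

\section{The Family $\U_{m,\lambda}$}
Let $d\ge1$ and let $\lambda=(\lambda_{ij})$ be a symmetric $d\times d$ matrix
over $k$. We treat two cases together.
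\begin{description}
\item[(M)] Let $m=(m_1,\dots,m_d)$ be a sequence of positive integers. Set
$C=k[t^{\pm1}]$, $t_i=t^{m_i}$ and $q_{ij}=\lambda_{ij}(t_it_j-1)$.
\item[(A)] Let $m=0$. Set $C=k[z]$, $t_i=1$ and $q_{ij}=\lambda_{ij}z$.
\end{description}
Let $K$ be the field of fractions of $C$, and set $\delta=\det(q_{ij})\in C$.
Define $\U=\U_{m,\lambda}$ to be the $C$-algebra with generators
$a,x_1,\dots,x_d$ and relations
$$a^2=1,\qquad ax_i=-x_ia,\qquad x_ix_j+x_jx_i=q_{ij}.$$
Put $g_i=at_i$. Extend the coproduct and counit of $C$ by
$$\Delta(a)=a\ot a,\qquad \Delta(x_i)=x_i\ot g_i+1\ot x_i,\qquad
\varepsilon(a)=1,\qquad\varepsilon(x_i)=0.$$

\begin{Remark}
{\rm In case (M) these are the relations of [G, Section 3] for $n=2$, except that
$t$ has infinite order and each $x_i$ has its own grouplike element. Hopf
algebras of this kind also occur in [BDG]. Case (A) is the bosonization of the
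enveloping algebra of a Heisenberg Lie superalgebra; compare [L, Section 7]. No
novelty is claimed for the definition of $\U$.}
\end{Remark}

\begin{Proposition}\label{generalu}
Let $\U=\U_{m,\lambda}$. Then:
\begin{enumerate}
\item $\U$ is an affine pointed Hopf algebra. It is free over $C$ on the elements
$a^{r_0}x_1^{r_1}\cdots x_d^{r_d}$ with $r_i\in\{0,1\}$, and so has GK-dimension
one.
\item If $d$ is odd and $\delta\ne0$, then $\U\ot_CK$ is central simple over $K$.
In this case the fibre of $\U$ at a maximal ideal of $C$ is simple if and only if
$\delta$ does not vanish there.
\item If $d$ is even and $\delta$ is not a square in $K$, then $\U$ is prime of
PI degree $2^{d/2}$, and its center has field of fractions $K(\sqrt\delta)$.
\end{enumerate}
\end{Proposition}
\proof
1. Each $g_i$ anticommutes with each $x_j$. Hence the mixed terms cancel in the
coproduct of $x_ix_j+x_jx_i$, and this element is $(g_ig_j,1)$ skew primitive. So
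is $q_{ij}$, because $g_ig_j=t_it_j$. Thus $\Delta$ and $\varepsilon$ respect the
relations, and Lemma \ref{point}(1) applies. As a $C$-algebra, $\U$ is a Clifford
algebra on the $d+1$ generators $a,x_1,\dots,x_d$. This gives the basis.\\
2 and 3. The quadratic form has determinant $2^{-d}\delta$, so both parts follow
from Lemma \ref{cliff}.\qed

Gelaki's invariant now reappears as a modulus of a curve. Let $d=2$ and
$m=(1,n)$, and set
$$\lambda=\begin{pmatrix}\alpha&\gamma\\ \gamma&\beta\end{pmatrix},\qquad
\kappa=\frac{\alpha\beta}{\gamma^2},\qquad\alpha,\beta,\gamma\in k^*.$$
The identity $(t^2-1)(t^{2n}-1)=(t^{n+1}-1)^2-(t^n-t)^2$ gives
\begin{equation}\label{det}
\delta=\gamma^2\left((\kappa-1)(t^{n+1}-1)^2-\kappa(t^n-t)^2\right).
\end{equation}

\begin{Theorem}\label{genus}
Let $n$ be even. For all but finitely many $\kappa$, the Hopf algebra
$\U_{(1,n),\lambda}$ is prime of PI degree $2$, and the field of fractions of its
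center has genus $n-1$.
\end{Theorem}
\proof
The polynomials $t^n-t$ and $t^{n+1}-1$ have greatest common divisor $t-1$. So
their quotient $f=(t^n-t)/(t^{n+1}-1)$ is a rational function of degree $n$. By
(\ref{det}), $\delta$ equals $f^2-(1-\kappa^{-1})$ up to a square. For all but
finitely many $\kappa$ the latter has $2n$ simple zeros on the projective line,
and its poles have even order. Thus $K(\sqrt\delta)$ is a double cover with $2n$
branch points, and has genus $n-1$. Apply Proposition \ref{generalu}(3).\qed

{\em From now on $d$ is odd and $\delta\ne0$.} For instance, $\lambda$ may be any
invertible diagonal matrix of odd size.

Let $\W_0$ be the quotient of the Hopf algebra $\U\ot\U$ by the Hopf ideal
generated by $t\ot t-1$ in case (M), and by $z\ot1+1\ot z$ in case (A). We keep
the symbols $C,a,x_i$ for the first factor, and write $b,y_i$ for the copies of
$a,x_i$ in the second. The flip of the two factors induces a Hopf automorphism
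$s$ of $\W_0$ of order $2$. Define
$$\W=\W_{m,\lambda}=\W_0\rtimes\langle s\rangle,$$
with $s$ grouplike. Thus $sas=b$ and $sx_is=y_i$, while $sts=t^{-1}$ in case (M)
and $szs=-z$ in case (A). Set $u=t+t^{-1}$ in case (M), and $u=z^2$ in case (A).

\begin{Proposition}\label{generalw}
Let $\W=\W_{m,\lambda}$, and let $D=\langle a,b,s\rangle$ be the dihedral group
of order $8$. Then:
\begin{enumerate}
\item $\W$ is an affine pointed Hopf algebra. Its group $G$ of grouplike elements
is $\langle t\rangle\rtimes D$ in case (M), and $D$ in case (A).
\item $\W$ is prime, its center is $k[u]$, and it is free of rank $4^{d+2}$ over
$k[u]$.
\item In case (M), let $\tau\in k^*$. The fibre of $\W$ at $u=\tau+\tau^{-1}$ is
simple if and only if $\tau\ne\pm1$ and $\delta(\tau)\delta(\tau^{-1})\ne0$.
\end{enumerate}
\end{Proposition}
\proof
As an algebra, $\W_0=\U\ot_C\U'$, where $\U'$ is $\U$ with $C$ acting through its
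antipode. In particular $\W_0$ is free of rank $4^{d+1}$ over $C$.\\
1. Use this basis and Lemma \ref{point}(1).\\
2. The rank is as stated, since $C$ is free of rank $2$ over $k[u]$. By
Proposition \ref{generalu}(2), $\Omega=\W_0\ot_CK$ is central simple over $K$. We
have $\W\ot_{k[u]}k(u)=\Omega\oplus\Omega s$. Choose $\theta\in K^*$ with
$s\theta s=-\theta$. Conjugation by $\theta$ acts by $1$ on $\Omega$ and by $-1$
on $\Omega s$. So every ideal of $\Omega\oplus\Omega s$ is the sum of its
intersections with the two summands. A non-zero ideal therefore meets $\Omega$,
and so contains $1$. The same conjugation shows that the center lies in $\Omega$.
Hence the center is the fixed field $k(u)$ of $s$ in $K$. It follows that $\W$ is
prime with center $k[u]$.\\
3. If $\tau=\pm1$, then $u-\tau-\tau^{-1}=t^{-1}(t-\tau)^2$. So the normal
element $t-\tau$ generates a non-zero nilpotent ideal of the fibre. If
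$\tau\ne\pm1$, the image of $C$ in the fibre is $k\times k$, and $s$ exchanges its
two idempotents. The fibre is then the algebra of $2\times2$ matrices over
$\U/(t-\tau)\ot\U/(t-\tau^{-1})$. Apply Proposition \ref{generalu}(2).\qed

\section{The Family $\HH_{m,\lambda}$}
The Hopf algebra $\W$ satisfies Conjecture \ref{conj}, since $C$ is normal in it.
We now change its coproduct. Set
$$c=ab,\qquad e_\pm=\frac{1\pm c}{2},\qquad J=1\ot e_++s\ot e_-.$$
The element $c$ has order $2$. It commutes with $G$ and with $C$, and it
anticommutes with all $x_i$ and $y_i$. The element $J$ is a bicharacter of the
dual of the Klein four-group $\langle s,c\rangle$. So it is a twist, and $J^2=1$.
Define
$$\HH_{m,\lambda}=(\W_{m,\lambda})^J.$$
Note that $kG$ itself is not prime, because $e_\pm$ are central idempotents in
it. Primeness is due to the relations $x_ix_j+x_jx_i=q_{ij}$.

\begin{Proposition}\label{generalh}
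Let $\HH=\HH_{m,\lambda}$. Then:
\begin{enumerate}
\item $\HH$ is an affine prime noetherian Hopf algebra of GK-dimension one and PI
degree $2^{d+2}$.
\item The elements $s$ and $c$ are grouplike in $\HH$, and
\begin{eqnarray}
\Delta_J(g)&=&g\ot ge_++sgs\ot ge_-\qquad(g\in G),\label{cog}\\
\Delta_J(x_i)&=&s\ot x_i+x_i\ot g_ie_++y_i\ot g_ie_-.\label{cox}
\end{eqnarray}
In case (A) we also have $\Delta_J(z)=z\ot c+1\ot z$.
\item $\HH$ is a finite module over the commutative Hopf subalgebra $C\oplus Cc$.
The latter is the coordinate ring of the orthogonal group $O_2(k)$ in case (M),
and of $k\rtimes\{\pm1\}$ in case (A).
\item In case (M), $\HH$ is not pointed. In case (A), $\HH$ is pointed, has $8$
grouplike elements, and is generated by grouplike and skew primitive elements.
\end{enumerate}
\end{Proposition}
\proof
1. As an algebra $\HH=\W$, so this is Proposition \ref{generalw}(2).\\
2. If $f'$ commutes with $c$, then $J(f\ot f')J=f\ot f'e_++sfs\ot f'e_-$. Since
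$x_ie_\pm=e_\mp x_i$, we also have $J(1\ot x_i)J=s\ot x_i$. All the formulas
follow.\\
3. In case (M), (\ref{cog}) says that the points $(t,c)=(\tau,\eta)$ multiply by
the rule $(\tau,\eta)(\tau',\eta')=(\tau^{\eta'}\tau',\eta\eta')$. In case (A)
the rule for $(z,c)=(\zeta,\eta)$ is
$(\zeta,\eta)(\zeta',\eta')=(\zeta\eta'+\zeta',\eta\eta')$.\\
4. The first statement follows from part 3, as $O_2(k)$ has irreducible
representations of dimension $2$. In case (A), $\HH$ is a graded Hopf algebra with
$\deg x_i=\deg y_i=1$ and $\deg z=2$. Its component of degree $0$ is $(kD)^J$. For
$g\in D$ we have $sgs\in\{g,gc\}$. So by (\ref{cog}), $(kD)^J$ is the sum of the
$2$-dimensional subcoalgebras $kg+kgc$. It is therefore cocommutative, and hence
a group algebra. Thus $\HH$ is pointed with coradical $(kD)^J$. Finally, $\HH$ is
generated in degrees $0$ and $1$, and these lie in the first term of the
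coradical filtration. The Taft--Wilson theorem [M, Theorem 5.4.1] gives the last
statement.\qed

\begin{Lemma}\label{key}
Every infinite dimensional Hopf subalgebra $A$ of $\HH=\HH_{m,\lambda}$ contains
$c$.
\end{Lemma}
\proof
Consider case (M). Filter $\HH$ by the degree in the $x_i$ and $y_i$. This is a
Hopf algebra filtration of $\W$ with $F_0=kG$. It is also one of $\HH$, because
$J\in F_0\ot F_0$. The associated graded algebra is free of rank $4^d$ over $kG$,
so the diagram has dimension $4^d$. By (\ref{diagram}), the Hopf subalgebra
$A_0=A\cap kG$ is infinite dimensional.

Let $\rho:kG\to k[G/\langle c\rangle]$ be the quotient map. It kills $e_-$, so
(\ref{cog}) gives $(\id\ot\rho)\Delta_J(g)=g\ot\rho(g)$. Hence the subcoalgebra
$A_0$ is graded by $G/\langle c\rangle$. Since $A_0\not\subseteq kD$, it contains
a non-zero element $f=\mu ge_++\nu ge_-$ with $\mu,\nu\in k$ and
$g\in G\setminus D$. By (\ref{cog}),
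$$\Delta_J(f)=f\ot ge_++sgs(\nu e_++\mu e_-)\ot ge_-.$$
Here $g\in t^nD$ with $n\ne0$, and $sgs\in t^{-n}D$. So the two left hand factors
are linearly independent, and therefore $ge_+\in A$. In (\ref{twist}) we have
$Q=e_++se_-$. Thus $Qe_+=e_+$, and $S_J(ge_+)=g^{-1}e_+$. It follows that
$e_+=S_J(ge_+)ge_+$ lies in $A$, and so does $c$.

Consider case (A). The element $z$ is normal, skew primitive and not a zero
divisor. The quotient map $\pi:\HH\to\HH/z\HH$ is a map of graded Hopf algebras
with finite dimensional image, and it is injective in degree $0$. It cannot be
injective on $A$. By Lemma \ref{point}(2), there is $h\in G(A)$ such that
$P_{h,1}(\HH)\cap z\HH\ne0$. This space is graded, so it contains a non-zero
homogeneous element $p$. Write $p=z^jf$, where $j\ge1$, $f$ is homogeneous and
$\pi(f)\ne0$. Applying $\id\ot\pi$ to $\Delta_J(p)$ gives
$$z^jf\ot h=(z^j\ot c^j)\,(\id\ot\pi)\Delta_J(f).$$
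Cancel $z^j\ot1$ and apply $\varepsilon\ot\id$. The result is
$\pi(f)=\varepsilon(f)c^jh$. Hence $\varepsilon(f)\ne0$, so $f$ has degree $0$,
and after scaling we may assume $f=c^jh$. Now
$$p\ot h+1\ot p=(z\ot c+1\ot z)^j(f\ot f).$$
The terms of bidegree $(0,2j)$ give $f=1$. The elements $z\ot c$ and $1\ot z$
commute and $k$ has characteristic zero, so the binomial theorem then forces
$j=1$. Thus $h=c$, and $c\in A$.\qed

\begin{Theorem}\label{main}
Let $d$ be odd and $\delta\ne0$. The affine prime Hopf algebra
$\HH=\HH_{m,\lambda}$ of GK-dimension one has the following properties.
\begin{enumerate}
\item The only Hopf subalgebra of $\HH$ which is a domain is $k$. In particular,
$\HH$ has no non-zero primitive element and no grouplike element of infinite
order.
\item No infinite dimensional subnormal Hopf subalgebra of $\HH$ is commutative.
\item The only commutative normal Hopf subalgebra of $\HH$ is $k$.
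\end{enumerate}
\end{Theorem}
\proof
1. A domain other than $k$ is infinite dimensional. By Lemma \ref{key} it would
contain the zero divisors $1\pm c$.\\
2. Put $v=sx_1$. Then $v\ne0$ and $vc=-cv$. By (\ref{cox}),
$$\Delta_J(v)=1\ot v+v\ot sg_1e_++sy_1\ot sg_1e_-.$$
The antipode axiom gives $S_J(v)sg_1e_++S_J(sy_1)sg_1e_-=-v$. Since $c$ commutes
with $sg_1e_\pm$, we obtain
\begin{equation}\label{ad}
\sum S_J(v_{(1)})\,c\,v_{(2)}=cv-vc=2cv.
\end{equation}
Let $\HH=A_0\supseteq A_1\supseteq\cdots\supseteq A_r$ be infinite dimensional
Hopf subalgebras, each normal in the preceding one. All of them contain $c$, by
Lemma \ref{key}. If $v\in A_i$, then (\ref{ad}) shows that $cv\in A_{i+1}$, and so
$v\in A_{i+1}$. Hence $A_r$ contains both $c$ and $v$, which do not commute.\\
3. By part 2 such a subalgebra is finite dimensional. Apply Lemma
\ref{finite}.\qed

\begin{Corollary}\label{liu}
Liu's conjecture is false over every algebraically closed field of characteristic
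zero. Among the affine prime Hopf algebras of GK-dimension one which are not
commutative-by-finite, there is a pointed one of PI degree $8$. There are also
$|k|$ of them of PI degree $32$ which are pairwise non-isomorphic even as
algebras.
\end{Corollary}
\proof
By Theorem \ref{main}(3), no $\HH_{m,\lambda}$ is commutative-by-finite or
satisfies Conjecture \ref{conj}. Case (A) with $d=1$ gives the pointed example.
For the last statement take
$$m=(1,2,1),\qquad
\lambda=\begin{pmatrix}\kappa&1&0\\1&1&0\\0&0&1\end{pmatrix},\qquad
\kappa\in k\setminus\{0,1\}.$$
By (\ref{det}),
$$\delta=t^2(t-1)^2(t^2-1)\left((\kappa-1)(u+1)^2-\kappa\right).$$
By Proposition \ref{generalw}(3), the points of the $u$-line at which the fibre
of $\HH_{m,\lambda}$ is not simple form the set
$$\Sigma_\kappa=\{2,\,-2,\,-1+r,\,-1-r\},\qquad r^2=\kappa/(\kappa-1).$$
An algebra isomorphism between the members with parameters $\kappa$ and $\kappa'$
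restricts to their centers. So it induces an affine map of the line which carries
$\Sigma_\kappa$ onto $\Sigma_{\kappa'}$. This map is determined by the preimages
of $2$ and $-2$. For fixed $\kappa$ there are thus finitely many possibilities
for $\Sigma_{\kappa'}$, and hence for $\kappa'$.\qed

\begin{Example}
{\rm The pointed example can be written down directly. Let $D$ act on $k[x,y]$ so
that $a$ changes the sign of $x$, $b$ changes the sign of $y$, and $s$ exchanges
$x$ and $y$. As an algebra,
$$\HH_{0,(2)}=\left(k[x,y]/(x^2+y^2)\right)\rtimes D.$$
With $e_\pm=(1\pm ab)/2$, its coproduct is given on generators by
$$\Delta_J(s)=s\ot s,\qquad \Delta_J(a)=a\ot ae_++b\ot ae_-,$$
$$\Delta_J(x)=s\ot x+x\ot ae_++y\ot ae_-.$$
Its center is $k[x^4]$. The element $z=x^2$, which is primitive before the twist,
is now $(ab,1)$ skew primitive.}
\end{Example}

We end with a class of Hopf algebras for which the conjecture is true. By
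Proposition \ref{generalh}(4), the assumption that $G(H)$ is infinite cannot be
dropped.

\begin{Theorem}\label{positive}
Let $H$ be an affine prime Hopf algebra of GK-dimension one such that:
\begin{enumerate}
\item $H$ is generated by grouplike and skew primitive elements.
\item $G(H)$ is infinite.
\end{enumerate}
Then $H$ is free of finite rank over a normal Hopf subalgebra $k[t^{\pm1}]$.
\end{Theorem}
\proof
By the theorem of Small and Warfield [SW], $H$ is a finite module over its
center, which is an affine domain of dimension one. So $H$ has linear growth: for
every finite dimensional subspace $X\ni1$ there is $N$ with $\dim X^n\le Nn$ for
all $n\ge1$. The group $G=G(H)$ is finitely generated, by Lemma \ref{point}(1),
and it has linear growth. It therefore has a normal infinite cyclic subgroup
$\langle t\rangle$ of finite index [Gr].

Let $R$ be the diagram of the coradical filtration. A homogeneous basis of $R$
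lifts to a basis of $H$ as a right $kG$-module. Let $X$ be a generating subspace
containing $1$ and $t$. If $r$ of the basis elements lie in $X^{n_0}$, then
$\dim X^{n_0+n}\ge rn$ for all $n$, and so $r\le N$. Thus $R$ is finite
dimensional, and $H$ is free of finite rank over $k[t^{\pm1}]$.

Let $V$ be the component of degree $1$ of $R$. It is a Yetter--Drinfeld module
over $G$, with $V_g\cong P_{1,g}(H)/k(g-1)$ and with $G$ acting by conjugation.
Its Nichols algebra is a subalgebra of $R$, hence is finite dimensional.

Let $G'$ be the centralizer of $t$. An element outside $G'$ inverts $t$, and so
has infinitely many conjugates. Hence $V_g\ne0$ implies $g\in G'$. The center of
$G'$ contains $\langle t\rangle$, which has finite index. By Schur's theorem on
commutator subgroups, the torsion elements of $G'$ form a finite subgroup $T$, and
$G'/T$ is infinite cyclic. Clearly $T$ is normal in $G$.

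We claim that $t$ acts on $V$ with finite order. Suppose first that $V_g=0$ for
all $g\notin T$. Let $A$ be the subalgebra generated by $T$ and the spaces
$P_{1,g}(H)$, $g\in T$. It is a finite dimensional Hopf subalgebra, by Lemma
\ref{point}(1) and (\ref{diagram}). It is stable under conjugation by $G$, and $H$
is generated by $A$ and $G$. So $A$ is normal. By Lemma \ref{finite}, $A=k$, and
thus $V=0$.

Suppose now that $V_g\ne0$ for some $g\notin T$. We show that $t$ has finite
order on each $V_h$. Every element of infinite order in $G$ has a non-trivial
power in $\langle t\rangle$. So for $h\notin T$ the assertion follows from Lemma
\ref{nichols}(1). For $h\in T$, consider the Yetter--Drinfeld module
$$W=\bigoplus_{f\in T\cup gT}V_f$$
over $G'$. By Lemma \ref{nichols}(2), the top element of $\B(W)$ lies in
$V_g\B(W)$. Its degree $\omega$ is therefore in $g^nT$ for some $n\ge1$, and has
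infinite order. By Lemma \ref{nichols}(3), $\omega$ has finite order on $V_h$, and
hence so does $t$. This proves the claim.

Replacing $t$ by a power, we may assume that it acts trivially on $V$. Let
$V_g\ne0$. Then $g\ne1$, by Lemma \ref{nichols}(1). For $x\in P_{1,g}(H)$ we have
$$txt^{-1}-x=\psi(x)(g-1),$$
where $\psi$ is a linear form which factors through $V_g$. Since $g$ commutes with
$t$, the form $\psi$ is $g$-invariant. But $1$ is not an eigenvalue of $g$ on
$V_g$, so $\psi=0$. Thus $t$ commutes with both $x$ and $g$, and the two adjoint
actions of $x$ kill $k[t^{\pm1}]$. These elements $x$, together with $G$, generate
$H$. Since $G$ normalizes $\langle t\rangle$, we conclude that $k[t^{\pm1}]$ is
normal.\qed

\begin{Remark}
{\rm Two weaker statements are not decided here. By construction, our examples
are twists of Hopf algebras which satisfy Conjecture \ref{conj}. By Proposition
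\ref{generalh}(3), they are finite over commutative Hopf subalgebras, although
these are not normal. We do not know whether every affine prime Hopf algebra of
GK-dimension one has either of these two properties.}
\end{Remark}

\end{document}
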